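# Absence of Width Saturation in Dimer Deposition with Suppressed Screening

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Irreversible deposition of $k$-mers with no overhangs above large gaps has been assigned to the KPZ universality class on numerical evidence. The KPZ scaling form requires the interface width to saturate on a finite substrate. We prove that the late-time behavior depends on the arithmetic of the substrate size $L$. If $k$ does not divide $L$, all moments of the width saturate. If it does, the high moments diverge. For dimers the mean width itself diverges on every even ring with $L\ge4$, and is bounded above and below by multiples of $T^{1/2}$.

**PACS numbers:** 68.10.Jy, 82.20.Wt, 02.50.Ga

---

The width of an interface grown for a time $T$ on $L$ sites is usually described by the scaling form [1,2]

$$W\simeq L^{\zeta}F(TL^{-z}),\qquad F(\infty)<\infty. \tag{1}$$

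The one-dimensional KPZ class has $\zeta=1/2$ and $z=3/2$. The exponent $\zeta$ is defined through the saturated width, so (1) presupposes that $W$ stays bounded at fixed $L$.

Nielaba and Privman found that in $k$-mer deposition with suppressed screening the density rises with height [3]. Their later simulations [4] supported (1) with KPZ exponents. Growth was measured for several $k$, including $k=2$, at $L=2000$ and $T\le200$. Saturation was examined only for $k=3$. Parity anomalies have since been reported for dimer models with evaporation [5,6], including numerically observed phases without saturation [6]. Rigorous finite-substrate results exist for monomer crystal growth [7–9]. We borrow from Andjel, Menshikov and Sisko [8] the idea of inducting on the number of columns and decoupling across large height differences. We know of no rigorous result on the width of the model of [3,4].

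In this work we decide, for dimers and every $L\geq4$, whether the width saturates, and we find its order of growth when it does not.

The substrate is an initially empty ring of $L\ge2k$ sites, with $k\ge2$. Every *window* of $k$ consecutive sites receives attempts at unit rate. An attempt targets the lowest layer $n$ from which upward the window is empty. It is rejected if $n>1$ and the window overlaps a gap of $k$ or more empty sites in layer $n-1$. Let $h_x$ be the highest occupied layer at site $x$, let $\omega(T)$ be the r.m.s. deviation of the $h_x$ from their spatial mean, and put $W=\langle\omega\rangle$. Positive constants $c,C$ may depend on $k$ and $L$ and change from line to line.

**Theorem 1.** *If $k\nmid L$, every moment of $\omega(T)$ has a finite limit as $T\to\infty$. If $L=\mu k$, every moment of order greater than $\mu(\mu-1)/2$ tends to infinity.*

**Theorem 2.** *For $k=2$, every even $L\ge4$, and all $T\ge1$,*

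$$c\sqrt T\le W\le C\sqrt T,\qquad \big\langle\max_x|h_x-T|\big\rangle\le C\sqrt T. \tag{2}$$

Thus (1) fails for dimers at every even size, including the size simulated in [4]. The underlying mechanism is that dimers can pack into adjacent towers, each growing at unit rate. The range of such a profile fluctuates without drift. Most of the proof shows that the defects made when towers collide are too rare to flatten it.

We begin by reformulating the dynamics, for general $k$. Call a site *settled* in a layer if it is occupied there or lies in a gap shorter than $k$. Nothing is deposited above a longer gap. Hence $x$ is settled in layers $1,\dots,H_x$ for some $H_x\ge h_x$, and $\max H=\max h$.

An attempt succeeds exactly when $H$ is constant on its window. Indeed, an accepted window with target $n$ is settled in layer $n-1$ and lies in a long gap of layer $n$. Conversely, a window with $H\equiv n-1$ is empty from layer $n$ upward and, if $n>1$, is not empty in layer $n-1$. A deposition raises $H$ by one on its window and on any short gap that it encloses.

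Let $\tau_n(x)$ be the time at which $H_x$ reaches $n$. These vectors form a Markov chain in $n$, with the following step $\tau\to\tau'$. Each window draws an independent unit exponential $\xi$. It becomes *available* at the largest value of $\tau$ on its sites. It fires a time $\xi$ later, unless an overlapping window has already fired in this layer. We call site $x$ *released* from time $\tau(x)$ on, and *raised* from time $\tau'(x)$ on. Every state consists of runs of at least $k$ equal entries. Let $D$ be the sum of the $\xi$'s in the layer. It has exponential tails and mean at most $L$.

We also run this chain on *segments* $1,\dots,w$, with $k\le w\le L$. Each end faces a *wall*, a virtual site with $\tau=-\infty$, or a *cliff*, a virtual site with $\tau=+\infty$. A segment with two walls is a *well*; the others are *free*. At a cliff, sites beyond the outermost new $k$-mer are never raised. They are *lost*, and the segment shrinks.

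Put $M=\max\tau$, $m=\min\tau$, $R=M-m$, and

$$G=\sum_x|\tau(x+1)-\tau(x)|,\qquad 2K=G+\sum_{\rm walls}\tau({\rm end})-\sum_{\rm cliffs}\tau({\rm end}). \tag{3}$$

Here $G$ involves only real sites, so $R\le G\le LR$. Let $\chi$ be half the number of walls minus half the number of cliffs, and set $\tilde K_n=K_n-\chi n$. Define $Z=K-M$ in a well and $Z=K-R$ on the ring. Then $Z\ge0$, with equality if $\tau$ is monotone along the numbered sites.

A *plateau* at time $t$ is a maximal interval of released but unraised sites. It is a *pit* if both neighbors are raised, and a *peak* if both are unreleased. Let $\gamma(t)$ and $\gamma'(t)$ count the intervals of $\{\tau>t\}$ and $\{\tau'>t\}$. Virtual sites are included, and the full ring counts as zero. Since $K$ is the sum of the local maxima of $\tau$ minus the sum of its local minima,

$$K'-K=\int(\gamma'-\gamma)\,dt=\int(\#\text{pits}-\#\text{peaks})\,dt. \tag{4}$$

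Each pit or peak contains an available window, so $|K'-K|\le D$. The value of $m$, and of $\tau$ at either end of a segment, increases by at most one designated $\xi$ per layer. After subtraction of $n$, these three quantities are supermartingales. In a well or on the ring, $M$, $G$ and $Z$ change by at most $CD$ per layer.

Two decompositions drive the inductions below.

*Cutting* applies to a well or the ring. Between a maximum and a minimum of $\tau$, choose a bond across which $\tau$ drops by at least $R/L$. On the ring choose one on each arc. Part 1, containing the maximum, is evolved as a well, and part 2 as a free segment. Sites lost by part 2 in a layer are appended to part 1 for that same layer, with the value of $\tau$ at its adjacent end. Part 1 thus passes through at most $L$ widths, all smaller than the original width. Its variables $\xi$ are independent of those used by part 2 in the same layer.

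The cut *fails* in a layer if a new end value of part 2 is at least the old adjacent end value of part 1. Before failure this decoupled evolution is the true one, because part 2 places its outermost $k$-mer before any window across the cut becomes available. We have $K=K_1+K_2$, and $M\ge M_1$ with equality when the cut is made. Writing $\Delta$ for subsequent increments, we obtain

$$\langle\Delta\tilde K\rangle=\langle\Delta\tilde K_1\rangle+\langle\Delta\tilde K_2\rangle,\qquad 
\langle\Delta Z\rangle\le\langle\Delta Z_1\rangle+\langle\Delta\tilde K_2\rangle, \tag{5}$$

apart from an error $CD$ in the failing layer. On the ring, the inequality also uses the supermartingale $m_n-n$.

*Peeling* applies to a free segment wider than $k$, say with a cliff at $w$. A layer is a *contact* if the plateau containing the last $k$ sites ever contains another site. Between contacts, those $k$ sites form an independent tower. The rest evolves as a narrower segment, for which the tower is a wall or a cliff, and $K$ is additive. At a contact, the window ending at $w-1$ fires next with probability at least $1/L$, and a site is then lost. The total number of contacts therefore has uniformly exponential tails.

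Throughout, $\sigma$ is a bounded stopping time, possibly using independent extra randomness, and $\Delta Y=Y_\sigma-Y_0$. Estimates are uniform in the initial state unless stated otherwise. Bounds of the form $\langle\Delta Y\rangle\le\alpha\langle\sigma\rangle+\beta$ add over consecutive stretches of layers, at a cost $\beta$ per stretch. Contacts and failures are controlled, for any $b\geq0$, by

$$\Big\langle\sum_{n\le\sigma\ {\rm exceptional}}D_n\Big\rangle\le b\,\langle\#\text{exceptional layers}\rangle+Ce^{-b/2}\langle\sigma\rangle. \tag{6}$$

**Lemma 1.** *Let $N$ count the layers up to $\sigma$ in which the width of a segment is not a multiple of $k$. There is $c>0$ such that, for every $\varepsilon>0$,*

$$\langle\Delta\tilde K+cN\rangle\le\varepsilon\langle\sigma\rangle+C_\varepsilon.$$

*In a well, also $\langle\Delta Z\rangle\le\varepsilon\langle\sigma\rangle+C_\varepsilon$.*

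*Proof.* Induct on $w$. For $w=k$, $\tilde K$ is a martingale and $N=Z=0$. Wider free segments follow by peeling and (6).

In a well, apply (5) over a block of $b$ layers. If $k\nmid w$, one of the parts has width not divisible by $k$ in all but at most $L$ layers. At fixed $b$, the failure probability tends uniformly to zero as $R\to\infty$. So there is $c_0>0$ such that, given $\varepsilon$, we can choose $b$ and then $a$ with

$$\langle\Delta\tilde K\rangle\le(\varepsilon-c_0\mathbf 1_{k\nmid w})\,b,\qquad\langle\Delta Z\rangle\le\varepsilon b\qquad(R\ge a). \tag{7}$$

When $R<a$, both $Z$ and $K-m$ are bounded. The drift of $m_n-n$ is then at most $-c_1<0$, since a second window can fire before the designated one.

Observe the chain every $b$ layers, for $n$ layers in all, and let $V$ count the observations with $R<a$. Use (7) before the first such observation and after the last. Between these two, $\Delta Z=O(1)$ and $\Delta\tilde K=\Delta(m-n)+O(1)$. Doob's inequality bounds the martingale errors, uniformly over subintervals, by $O(\sqrt n)$ in mean. Hence

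$$\langle\Delta Z\rangle\le\varepsilon n+O(\sqrt n),\qquad\langle\Delta\tilde K\rangle\le\varepsilon n-c_1\langle V\rangle+O(\sqrt n).$$

If $k\nmid w$, take $\varepsilon=c_0/2$ for the estimate of $\tilde K$. Its term $\varepsilon n$ can then be dropped, and (7) also gives $\langle\Delta\tilde K\rangle\le-c_0n/2+C\langle V\rangle$. A weighted average eliminates $V$ and yields $\langle\Delta\tilde K\rangle\le-cn+O(\sqrt n)$. In either case, fix a large $n$ and round $\sigma$ up to a multiple of $n$. ∎

*Proof of Theorem 1.* If $k\nmid L$, the derivation of (7) applies to the ring. Thus $K\ge0$ has strictly negative block drift outside $\{R<a\}$, and its increments have exponential tails. The usual exponential supermartingale [10] gives return times to $\{R<a\}$ with an exponential moment.

From that set, all the $\xi$'s exceed $a$ with probability at least $e^{-La}$. Then $m'>M$, so $H$ is flat at time $M$. Starting from flat $H$, a prescribed finite sequence of depositions covers every site and ends with $H$ flat again. This determines $h$ up to a constant.

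The continuous-time chain $h-\min h$ therefore returns to one fixed state after times with an exponential moment. Its width is at most a constant plus the number of attempts since the last return. All moments converge by the renewal theorem.

If $L=\mu k$, then with positive probability the surface at $T=1$ consists of $\mu$ adjacent towers of distinct heights. Until two heights coincide, they are independent Poisson processes. Their Vandermonde determinant is a martingale [11], since the generator maps it to an antisymmetric polynomial of lower degree. It vanishes at a coincidence, and the probability of no coincidence by time $T$ tends to zero. Thus $\omega^{\mu(\mu-1)/2}$ has mean at least $c$ on events of vanishing probability. Hölder's inequality completes the proof. ∎

From now on $k=2$. Call a plateau *regular* if it has at most two sites or is a pit of four sites. Let $\iota\le D$ be the time integral, over one layer, of the number of irregular plateaus, and put $I=\sum_{n\le\sigma}\iota_n$. This quantity is additive under both decompositions, outside the exceptional layers. At a wall, let $\ell_1$ be the time during which the plateau containing site 1 has at least three sites. Define $\ell_w$ likewise.

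Conditionally on $\tau$, one layer satisfies

$$|\langle K'-K\rangle-\chi|\le C\langle\iota\rangle,\qquad \langle\tau'(1)-\tau(1)\rangle=1-\langle\ell_1\rangle, \tag{8}$$

$$\langle M'-M\rangle\ge1-\langle\iota\rangle,\qquad P(\text{an odd number of sites is raised})\le L\langle\iota\rangle. \tag{9}$$

The second relation in (8) refers to a wall, and the first in (9) to a well or the ring. Each follows by equating the mean number of events with the mean integrated rate:

- Each regular pit is filled completely at rate one, lowering $\gamma'$ by one. For four sites this is done by the middle window. Each regular peak raises $\gamma'$ by one at rate one, and other regular plateaus leave it unchanged. The total change of $\gamma'$ is $-\chi$, so (4) gives the first relation.
- A released site 1 is raised at rate two if its plateau has at least three sites, and at rate one otherwise.
- After time $M$ the layer is completed at rate at most one, unless a single three-site pit remains, when the rate is two.
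- A deposition on a regular plateau raises two or four sites.

The first relation is special to dimers. It says that only irregular plateaus give $\tilde K$ a drift.

**Lemma 2.** *Let $Q(a)=\langle\sigma\rangle/a^2+(1+\langle I\rangle)/a$. For $\varepsilon>0$ and $a\ge1$, each of the following occurs by layer $\sigma$ with probability at most $C_\varepsilon a^\varepsilon Q(a)$:*

*(i) at a wall, $\tau_n(1)-n$ falls by $a$ from its initial value;*

*(ii) a cut whose drops are at least $a$ fails;*

*(iii) in a well or on the ring, $G$ changes by $a$.*

*Proof.* Induct on the width. For two sites, (i) is Doob's inequality.

For (i) in a wider free segment, peel. Except with probability $C_\varepsilon/a$, there are fewer than $a^\varepsilon$ contacts. Each lowers $\tau_n(1)-n$ by at most one. For large $a$, some stretch between contacts must therefore produce a fall of $a^{1-\varepsilon}/4$. Sum the inductive bound over the stretches, using (6) with $b=a^\varepsilon$, and rename $3\varepsilon$ as $\varepsilon$.

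For (ii), failure requires one of two events. Either an end value of part 2, minus $n$, rises by a fixed fraction of $a$, or an end value of part 1, minus $n$, falls by such a fraction. Doob's inequality controls the first. The second is controlled by (i) for the at most $L$ narrower wells, together with (6).

For (i) in a well, (9) and Doob's inequality show that $M_n-n$ falls by $a/4$ with probability at most $CQ(a)$. While $R<a/4$ we have $\tau(1)>M-a/4$. At the first layer with $R\ge a/4$, make a cut. By (ii) it fails with probability at most $C_\varepsilon a^\varepsilon Q(a)$. Otherwise site 1 stays at a wall of a narrower part, where the induction applies.

Finally, (iii) follows from (3), (8), (i) and Doob's inequality. ∎

Our main estimate will be that, for some $p\in(0,1)$ and all $A\ge1$,

$$\langle\Delta Y+cI\rangle\le C\big(A^p+A^{p-2}\langle\sigma\rangle\big). \tag{10}$$

Here $Y=\tilde K$ in every segment, and also $Y=Z$ in every well of even width. The strict inequality $p<1$ makes the defects negligible on the diffusive scale. Two lemmas prepare the induction. The first is where parity enters.

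**Lemma 3.** *Consider an even well or an even ring, and suppose that (10) holds for all narrower segments. Let $p<q<1$, $1\le A\le\infty$, and $g=1+\min(G,A)$. For both $Y=\tilde K$ and $Y=Z$, with constants independent of $A$,*

$$\langle\Delta Y+cI\rangle\le C\Big\langle g_\sigma^{\,q}+\sum_{n<\sigma}g_n^{\,q-2}\Big\rangle. \tag{11}$$

*Proof.* Divide the evolution into stretches, and let $a$ be the value of $g$ at the start of one. Fix a large $a_0$. If $a\le a_0$, the stretch is a single layer, and its contribution is at most $Cg^{q-2}$.

If $a>a_0$, make a cut. End the stretch at $\sigma$, at failure, after $\lceil a^2\rceil$ layers, or when $g$ leaves $[a/2,2a]$, whichever comes first. We claim that it contributes at most $Ca^p$ to the left side of (11).

For $Y=\tilde K$, this follows from (5), (6), and (10) with $A=a$. For $Y=Z$, the same argument covers part 2 and all layers in which part 1 has even width. Let $N_1$ count the remaining layers. The total width is even, so part 2 raises an odd number of sites in each of them. By (9), $\langle N_1\rangle\le L\langle I_2\rangle$. By Lemma 1, these layers contribute at most

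$$(\varepsilon+c'L)\langle N_1\rangle+C_\varepsilon$$

to $\langle\Delta Z_1+c'I_1\rangle$. For small $\varepsilon$ and $c'$, the first term is absorbed by half of the term $c\langle I_2\rangle$ supplied by (10) for part 2. This proves the claim.

Let $s$ be the length of the stretch, and let $E$ be the event that it ends at $\sigma$ with $g_\sigma\ge a/2$. Lemma 2 with $\varepsilon=q-p$, and Markov's inequality for $s$, give

$$1\le P(E)+Ca^{q-p}\Big(\frac{\langle s\rangle}{a^2}+\frac{1+\langle I\rangle}{a}\Big),$$

where $I$ refers to this stretch. For large $a_0$ the term $Ca^{q-p-1}$ is below $1/2$. Therefore

$$a^p\le C\langle g_\sigma^q;E\rangle+Ca^{q-2}\langle s\rangle+Ca_0^{q-1}\langle I\rangle.$$

Sum over the stretches, noting that $g\le2a$ within each and that $E$ occurs at most once. For large $a_0$ the last term is absorbed on the left of (11). ∎

**Lemma 4.** *In an even well with $w\ge6$, for every $r<1$ sufficiently close to 1, there is a function $\Phi$ with $G^r\le\Phi\le2G^r$ such that, for large $G$,*

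$$\big\langle\min(\Phi',4G^r)\big\rangle-\Phi\ge cG^{r-2}-CG^{r-1}\langle\iota\rangle. \tag{12}$$

*Proof.* Put $\ell=\ell_1+\ell_w$. By (3) and (8), $\langle G'-G\rangle=\langle\ell\rangle+O(\langle\iota\rangle)$. Define

$$\Xi=\tau(w)-\tau(1)+2\big(\tau(1)-\tau(3)\big)_++2\big(\tau(w)-\tau(w-2)\big)_+,$$

so that $\theta=\Xi/G$ lies in $[-3,3]$.

The increment of $(\tau(1)-\tau(3))_+$ is a difference of two durations. In the first, site 3 is raised while site 1 is released but unraised. In the second, site 3 is released but unraised while site 1 is unreleased. Define $\delta_1$ by counting, in the second duration, only the time when window $(3,4)$ is available. Then $\delta_1$ bounds the increment from above, and $|\delta_1|\le D$. The two agree if $\ell_1=0$: if window $(4,5)$ had blocked $(3,4)$, site 3 would later share a plateau with sites 1 and 2.

During the first duration, sites 1 and 2 form a pit that fills at rate one. Its mean is therefore the probability that site 3 is raised strictly before site 1. This requires $(3,4)$ to fire while site 1 is unreleased, or while sites 1 to 4 share a plateau. Hence $\langle\delta_1\rangle\le\langle\ell_1\rangle$.

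Making the same replacement at the other wall gives a variable $\Xi^*\ge\Xi'$ with

$$|\Xi^*-\Xi|\le CD,\qquad\langle\Xi^*-\Xi\rangle\le3\langle\ell\rangle,\qquad\Xi^*=\Xi'\ \text{ if }\ell=0.$$

Next let $X=(\Xi^*-\Xi)-\theta(G'-G)$. On $\{\ell=0\}$ this equals $\Xi'-\theta G'$. On that event $\tau'(1)=\tau'(2)=\tau(1)+\xi$, while the other entries of $\tau'$ coincide with functions of the remaining exponentials. The same is true at the other wall.

As a function of $\tau'(1)$, the expression $\Xi'-\theta G'$ has two linear pieces, with slopes $\pm(1-\theta)$. As a function of $\tau'(w)$, its two slopes are $1+\theta$ and $3-\theta$. This uses $w\ge6$. For every $\theta$, one of these two pairs has both slopes at least one in modulus. Thus $P(|X|\le1/8,\ \ell=0)\le1/2$.

Once $\ell$ starts to accumulate, it continues at least until the next deposition, so $P(\ell>0)\le L\langle\ell\rangle$. Consequently $\langle X^2\rangle\ge c-C\langle\ell\rangle$.

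Now take

$$S=G\big(1+\eta e^{-\Xi/G}\big),\qquad\Phi=S^r,$$

with a small fixed $\eta>0$. Since $\Phi$ decreases in $\Xi$, we may replace $\Xi'$ by $\Xi^*$. Expand on $\{D\le\sqrt G\}$, where the cap $4G^r$ is inactive. The complementary event contributes less than any power of $1/G$.

For small $\eta$, the first-order term of $S$ has mean at least $\langle\ell\rangle/2-C\langle\iota\rangle$. Its second-order term is $\eta e^{-\theta}X^2/(2G)$, and the remainder has mean $O(G^{-2})$. For large $G$, the drift of $S$ is thus at least $c/G-C\langle\iota\rangle$. Taking the power $r$ costs at most $C(1-r)G^{r-2}$, which proves (12) for $r$ near 1. ∎

**Lemma 5.** *Estimate (10) holds for all segments of width at most $L$.*

*Proof.* Induct on the width. We may increase $p$ at each of the finitely many steps.

For segments of two sites and wells of four sites, $I=0$ and $\tilde K$ is a martingale; in these wells $Z=0$. Free segments follow by peeling and (6) with $b=A^p$. Odd wells follow from Lemma 1, because $N=\sigma$ and $\langle I\rangle\le L\langle\sigma\rangle$.

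Consider an even well with $w\ge6$. Choose $r\in(p,1)$ as in Lemma 4, and use (11) with $q=r$. Put

$$U=\sum_{n<\sigma}g_n^{r-2},\qquad\Phi_A=\min(\Phi,4A^r).$$

Fix a large $a_1$, and let $V$ count the steps made from $\{G<a_1\}$. If $\sigma$ does not exceed the first passage to $G\ge A$, then (12) gives

$$c\langle U\rangle\le\langle\Delta\Phi_A\rangle+Ca_1^{r-1}\langle I\rangle+C_1\langle V\rangle. \tag{13}$$

Only $C_1$ depends on $a_1$.

We first bound $V$. Start with $Z=0$ and $a_2\le G<A$, where $a_2^r=10(1+a_1)^r$, and stop on leaving $[a_1,A)$. This stopping time may be truncated and the truncation then removed. Here $V=0$, and (11) with $Y=Z\ge0$ gives $\langle I\rangle\le C\langle g_\sigma^r+U\rangle$. For large $a_1$, substitution into (13) yields

$$a_2^r\le\Phi_0\le5\langle g_\sigma^r\rangle.$$

The chain therefore exits at the top with probability at least $cA^{-r}$.

From any state with $G<a_1$, a state with $Z=0$ and $G\ge a_2$ is reached in one layer with probability bounded below. It suffices that the windows $(1,2),(3,4),\dots$ fire in this order, widely spaced, before any others. The number of visits to $\{G<a_1\}$ before reaching $A$ consequently has mean at most $C_1A^r$.

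For general $\sigma$, alternate climbs to $G\ge A$ with descents to $G\le A/2$. The drift of $G$ is at least $-C\langle\iota\rangle$. By Doob's and Markov's inequalities, the mean number of completed descents is at most $C(\langle\sigma\rangle/A^2+\langle I\rangle/A)$. Apply (13) to each climb, and use $g\ge A/2$ in each descent. This gives

$$\langle U\rangle\le C_1\big(A^r+A^{r-2}\langle\sigma\rangle\big)+\big(Ca_1^{r-1}+C_1A^{r-1}\big)\langle I\rangle.$$

Insert this into (11). Taking first $a_1$ and then $A$ large absorbs the last term and proves (10) with exponent $r$. Bounded $A$ is covered by enlarging $C$. ∎

*Proof of Theorem 2.* On the ring, $K=G/2$ and $R\le K\le LR$. By Lemma 5, (11) holds with $A=\infty$ and some $q<1$.

The last deposition of a layer occurs after time $M$ and is not the first, since $L\ge4$. Its time enters $K'$ with coefficient one. Given the order of the depositions and all earlier times, the final waiting time is exponential with rate at most $L$. So $K'$ has density at most $L$, and $\langle\min((K'-K)^2,1)\rangle\ge c$. Concavity and (8) give

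$$\langle(1+K')^q\rangle-(1+K)^q\le C(1+K)^{q-1}\langle\iota\rangle-c(1+K)^{q-2}.$$

Let $V_\sigma$ now count the $n<\sigma$ with $K_n<a_1$. Sum the last inequality and insert it into (11) with $Y=Z$. For large fixed $a_1$, every initial state with $Z=0$ then satisfies

$$\langle I\rangle\le C(1+K_0)^q+C\langle V_\sigma\rangle. \tag{14}$$

Call a state *good* if $Z=0$ and $K\ge a_2$, for a new large constant $a_2$. As above, a good state follows any visit to $\{K<a_1\}$ with probability at least $c$.

Start from a good state, and let $\rho$ be the hitting time of $\{K<a_1\}$. By (8) and (14), $K_{n\wedge\rho}$ is a martingale $\mathcal M_n$ plus a drift whose total variation has mean at most $C(1+K_0)^q$. Choose $a_2$ so that this bound plus $a_1$ is at most $K_0/4$. Then

$$\langle K_\sigma;\ \rho>\sigma\rangle\ge\tfrac34K_0,\qquad\langle\mathcal M_n;\ \rho>n\rangle\ge\tfrac12K_0. \tag{15}$$

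Since $\langle\mathcal M_n^2\rangle\le K_0^2+C\langle\rho\wedge n\rangle$, the Cauchy–Schwarz inequality yields

$$c\le P(\rho>n)\,\langle\rho\wedge n\rangle\le\langle\rho\wedge n\rangle^2/n.$$

Now start from the flat substrate. After each visit to $\{K<a_1\}$, the wait for the next visit, truncated at $n$, has conditional mean at least $c\sqrt n$. For visits before layer $n$, these truncated waits sum to at most $2n$. With (14) and (8), taking $\sigma=n$, we obtain

$$\langle V_n\rangle+\langle I\rangle+\langle K_n\rangle\le C\sqrt n. \tag{16}$$

Conversely, the martingale part of $K_n$ has second moment at least $cn$ and fourth moment at most $Cn^2$. Its negative part therefore has mean at least $c\sqrt n$. As $K_n\ge0$, the drift must compensate, so $\langle I\rangle\ge c\sqrt n$. Then (14) gives $\langle V_n\rangle\ge c\sqrt n$.

Decomposing according to the last visit to $\{K<a_1\}$, and using (15), we also have

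$$\langle K_\sigma\rangle\ge c\langle V_\sigma\rangle \tag{17}$$

for every bounded stopping time.

It remains to return to physical time. We have

$$\max H(T)=\#\{j\ge1:m_j\le T\},\qquad\min H(T)=\#\{j\ge1:M_j\le T\}.$$

Take $T$ large and $n=\lceil2LT\rceil$. Poisson bounds on the number of attempts allow us to neglect the event $\max H(T)\ge n-1$.

The drift of $M_j-j$ is at least $-\langle\iota\rangle$, and that of $m_j-j$ is nonpositive. Their difference sums in mean to $\langle R_n\rangle$. By (16), both total absolute drifts have mean $O(\sqrt n)$. Doob's inequality gives

$$\Big\langle\max_{j\le n}\big(|M_j-j|+|m_j-j|\big)\Big\rangle\le C\sqrt n,$$

and hence $\langle\max_x|H_x-T|\rangle\le C\sqrt T$.

Whenever a deposition could enclose site $x$ as a hole, a window covering $x$ is also available. So in each layer $x$ is occupied with conditional probability at least $1/2$. It follows that $\langle\max_x(H_x-h_x)\rangle\le C\log T$. This proves both upper bounds in (2).

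For the lower bound, let $\nu$ be the first layer with $m_\nu>T$, truncated at $n$. Since $m_j$ is at most a sum of $j$ independent unit exponentials, $\nu\ge T/2$ except with exponentially small probability. Thus (17) gives $\langle R_\nu\rangle\ge c\sqrt T$.

Put $j=\min H(T)$. Outside the neglected event, $M_j\le T<m_\nu$ and $\nu-j=\max H-\min H+1$. Therefore

$$R_\nu\le\sum_{j<i\le\nu}D_i\le2L(\max H-\min H+1)+\max_{0\le u\le v\le n}\ \sum_{u<i\le v}(D_i-2L).$$

The last maximum has mean $O(\log n)$, so $\langle\max H-\min H\rangle\ge c\sqrt T$. Finally, $\omega\ge(\max H-\min H)/\sqrt{2L}$, because $h\le H$ and the two have the same maximum. Bounded ranges of $T\geq1$ are covered by adjusting the constants. ∎

In summary, the finite-size behavior of deposition with suppressed screening depends on whether the particles can tile the substrate. For dimers the width saturates at every odd $L$ and grows as $T^{1/2}$ at every even $L\ge4$. The saturated width that defines $\zeta$ in (1) therefore does not exist along even sizes. For general $k$, all moments saturate exactly when $k\nmid L$. Of the trimer sizes used to estimate $\zeta$ in [4], this includes $L=40,80,100$ but excludes $L=60$.

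Our constants depend on $L$, and we have not estimated when the asymptotic regime sets in. The results thus neither prove nor exclude KPZ scaling when $L\to\infty$ is taken first, or at fixed $TL^{-3/2}$. Whether the mean width saturates for $k\ge3$ on large commensurate rings also remains open.
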